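\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\opt}{\textsc{OPT}}
\newcommand{\sparse}{\textsc{Sparse}}
\newcommand{\dense}{\textsc{Dense}}
\newcommand{\result}[2]{\begin{quote}\textbf{Result #1:} #2\end{quote}}

\title{On Matroid Prophet Inequalities for Dependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online selection under a matroid constraint when the values are
\emph{dependent} and follow a Markov Random Field (MRF) with maximum weighted
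degree $\Delta$. For choosing a single element, the optimal competitive ratio is
known to be $\Theta(1+\Delta)$. For general matroids the known methods lose a
factor $e^{O(\Delta)}$, and for online contention resolution an exponential loss
is unavoidable.

We prove that every matroid admits an $O(1+\Delta)$-competitive prophet
inequality, which is optimal up to a constant. More generally, we obtain the
ratio $k(96\Delta+59)$ for every $k$-matchoid, a class that contains
intersections of $k$ matroids and matchings in hypergraphs with edges of size at
most $k$. For hypergraph matching this improves the bound
$O(k^2(\Delta+\log k))$ of Gao, Gergatsouli, Patton and Singla. We further show
that the product $k\Delta$ is necessary when $\Delta=\Theta(k)$, and that general
downward-closed constraints require a ratio $e^{\Omega(\Delta)}$. The upper bound
rests on the pointwise comparison of conditional distributions in an MRF, due to
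Cai and Oikonomou, and on a new maximal inequality for the span of a random set
in a matroid.
\end{abstract}

\section{Introduction}\label{sec:intro}

Prophet inequalities compare an online decision maker, who must accept or reject
each offer on arrival, with a prophet who sees all offers in advance. They are a
basic tool in online optimization and in Bayesian mechanism design. When the
values are independent, half of the prophet's reward can be secured for a single
choice~\cite{KS78,SC84}, and Kleinberg and Weinberg~\cite{KW12} showed that the
same holds when the accepted set may be any independent set of a matroid. For an
intersection of $k$ matroids they obtained the ratio $4k-2$.

All of this fails under arbitrary dependence. With $m$ correlated offers, the
ratio is linear in $m$ even for a single choice~\cite{HK92}. Cai and
Oikonomou~\cite{CO21}, in their study of simple auctions for a single buyer,
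proposed to move between the two extremes using \emph{Markov Random Fields
(MRFs)}. Their central observation is that conditioning on the other variables
changes the probability of each value of a variable by a factor of only
$e^{O(\Delta)}$, where $\Delta$ is the maximum weighted degree of the field. Used
directly, this transfers results from the independent setting at a cost of
$e^{O(\Delta)}$. Later work reduced the cost to $O(1+\Delta)$ for a single
choice~\cite{LPS24}, and for XOS combinatorial auctions and matchings with edges
of bounded size~\cite{GGPS25}. To our knowledge, no subexponential bound was
known for general matroids. \textbf{We determine the correct dependence on
$\Delta$ for matroids and their intersections.}

As an illustration, suppose that contractors bid one at a time for the right to
build the links of a network, and the links that are built may not contain a
cycle. Bids for nearby links depend on the same local demand. Accepting two cheap
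links can rule out a valuable third one, and the arrival of the cheap bids may be
exactly what makes the valuable bid likely. An online algorithm has to account
for this correlation in many overlapping parts of the network at once.

\subsection{Main Results and Techniques}

The algorithm knows the joint distribution and the arrival order, which is fixed
and arbitrary. It is \emph{$c$-competitive} if its expected reward is at least
$\opt/c$, where $\opt$ is the expected reward of the prophet. Our bounds depend
on two parameters.

\paragraph{Parameter I: Maximum Weighted Degree $\Delta$.}
This is the largest total interaction between one variable and all the others
(Definition~\ref{def:mrf}). Independent values have $\Delta=0$. We place no
restriction on the node potentials or on the number of neighbors.

\result{I}{For every matroid and every MRF, there is a
$(96\Delta+59)$-competitive online algorithm.}

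Livanos, Patton and Singla~\cite{LPS24} proved a lower bound of $(\Delta+1)/2$
for a single choice. The optimal ratio for matroids is therefore
$\Theta(1+\Delta)$. The same paper shows that online contention resolution
schemes, a standard route to matroid prophet inequalities, must lose
$e^{\Omega(\Delta)}$.

\paragraph{Parameter II: Number of Constraints per Element $k$.}
A $k$-matchoid is a collection of matroid constraints such that each element
appears in at most $k$ of them (Definition~\ref{def:matchoid}).

\result{II}{For every $k$-matchoid and every MRF, there is a
$k(96\Delta+59)$-competitive online algorithm.}

Results I and II are stated formally in Theorem~\ref{thm:main}. For constant
$\Delta$ we recover the $O(k)$ guarantee of the independent setting. The two
losses really can multiply: for every $k\ge 3$, there are hypergraph matching
instances with $\Delta=O(k)$ on which the ratio is $\Omega(k^2)$
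(Theorem~\ref{thm:lb-product}). Some structure on the constraint is also needed.

\result{III}{There are downward-closed constraints and MRFs on which every online
algorithm has ratio $e^{\Omega(\Delta)}$.}

The formal statement is Theorem~\ref{thm:lb-general}.
Table~\ref{tab:results} summarizes the bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Constraint & Previous ratio & This paper & Lower bound\\
\midrule
Matroid & $e^{O(\Delta)}$ & $O(1+\Delta)$ & $\Omega(1+\Delta)$~\cite{LPS24}\\
$k$-matchoid & $k\,e^{O(\Delta)}$ & $O(k(1+\Delta))$ &
  $\Omega(k\Delta)$ at $\Delta=\Theta(k)$ (Theorem~\ref{thm:lb-product})\\
$k$-hypergraph matching & $O(k^2(\Delta+\log k))$~\cite{GGPS25} &
  $O(k(1+\Delta))$ &
  $\Omega(k\Delta)$ at $\Delta=\Theta(k)$ (Theorem~\ref{thm:lb-product})\\
Downward-closed & & & $e^{\Omega(\Delta)}$ (Theorem~\ref{thm:lb-general})\\
\bottomrule
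\end{tabular}
\caption{Competitive ratios under an MRF. The exponential upper bounds come from
the direct transfer of results for independent values.}
\label{tab:results}
\end{table}

\paragraph{Techniques.}
The comparison lemma of~\cite{CO21} gives a lower and an upper bound on the
conditional probability of each value, and we use them on different parts of the
prophet's reward. Call a value \emph{sparse} if the probability that the prophet
selects it is at most the lower bound. Such values can be thinned to an exactly
independent input, with no loss in $\Delta$. For every other value, which we call
\emph{dense}, the conditional probability of appearing is at most $e^{4\Delta}$
times the probability that the prophet selects it.

For the dense values we use the prices of Kleinberg and Weinberg, computed under
the \emph{posterior} distribution of the prophet's set. The difficulty is that
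each price is computed under a different posterior, while the set over which the
prices must be summed is known only in hindsight. In rank one, Doob's maximal
inequality handles this. Our main tool, Theorem~\ref{thm:maximal}, is a version
of that inequality for arbitrary matroids. Its proof treats large posterior
probabilities with a greedy set, which plays the role of a stopping time. For
small probabilities, we contract a few independent samples and show that,
apart from a small error, an element can then be spanned only through a
\emph{single} element of the prophet's set. The scalar inequality applies to each
such element separately. Since the theorem is applied to one matroid at a time,
the final bound is linear in $k$.

Our guarantees concern the competitive ratio only. The algorithm evaluates
conditional expectations under the MRF, and we make no claim about its running
time. Unlike the algorithms of~\cite{GGPS25}, it is not claimed to be a truthful
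mechanism. We also leave open the optimal ratio when $k$ is large and $\Delta$ is
far from $k$.

\subsection{Related Work}

\paragraph{Matroid Prophet Inequalities.}
Pricing an element by the expected loss that it causes to the offline optimum is
the method of Kleinberg and Weinberg~\cite{KW12}, and the accounting in
Lemma~\ref{lem:selection} follows theirs. For the sparse values we use the online
contention resolution schemes of Feldman, Svensson and Zenklusen~\cite{FSZ16}.
For independent values, see~\cite{MNV26} for recent upper bounds on matchoids
and~\cite{FPT26} for a nearly tight lower bound on matroid intersections.
Rubinstein~\cite{Rub16} obtained the ratio $O(\log^2 n)$ for every
downward-closed constraint on $n$ elements with independent values. Recent work
on the matroid secretary and single-sample problems~\cite{ABHHMS26} assumes a
random order or independent values, and we assume neither.

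\paragraph{MRFs and Dependent Values.}
Cai and Oikonomou~\cite{CO21} proved the first prophet inequality for an MRF,
with ratio $2e^{4\Delta}$ for a single choice. The linear bounds
of~\cite{LPS24,GGPS25} separate a core from a tail and guess the scale of the
core with a random threshold. Our algorithm does not guess a scale. Prophet
inequalities have also been studied under linear correlations~\cite{ISW20} and
pairwise independence~\cite{CGLW21,DKP24}. The logarithmic maximal inequality
for bounded dependent sequences in rank one is classical; see Hill and
Kertz~\cite{HK83}. Tracking the posterior of the hindsight optimum is a known
principle in Bayesian online optimization~\cite{VB21,KMPS26}. The symmetry
argument in Lemma~\ref{lem:small} is in the spirit of Karger's sampling lemma for
matroids~\cite{Kar98}. Our lower bounds adapt constructions from adversarial
online algorithms~\cite{BFL06,TU24}, which we embed into an MRF through a Markov
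chain, as in~\cite{GGPS25}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Notation.}
There are $m$ agents, who arrive in the order $1,\dots,m$. Agent $i$ has a type
$t_i$ in a finite set $T_i$. The sets $T_i$ are disjoint, and we call the members
of $N=\bigcup_iT_i$ \emph{elements}. Each element $f$ has a weight $w_f\ge0$, and
$w(S)=\sum_{f\in S}w_f$. The vector $(t_1,\dots,t_m)$ has distribution $D$. When
agent $i$ arrives, the algorithm sees $t_i$ and irrevocably accepts or rejects
it. The accepted set must be feasible. The prophet obtains
\[
\opt=\E\big[\max\{w(S): S\subseteq\{t_1,\dots,t_m\}\text{ is feasible}\}\big].
\]
For a set $X$ of positive integers, let $X_{<e}=\{f\in X:f<e\}$, and define
$X_{\le e}$ and $X_{>e}$ likewise. For a nonnegative vector $y$, the random set
$R(y)$ contains each element $f$ independently with probability $\min\{1,y_f\}$.
The rank and span functions of a matroid are denoted by $r$ and $\spn$.

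\begin{definition}[Matchoids]\label{def:matchoid}
A \emph{$k$-matchoid} on $N$ consists of matroids $M_j$ on sets
$N_j\subseteq N$, such that each element lies in at least one and at most $k$ of
the sets $N_j$. A set $S$ is \emph{feasible} if $S\cap N_j$ is independent in
$M_j$ for every $j$.
\end{definition}

In the usual formulation, the matroids are defined on the agents and only the
values are random. This is the special case in which the members of $T_i$ are
parallel copies of agent $i$. Hypergraph matching is the case in which the
elements are edges and each vertex contributes a rank-one matroid on the edges
that contain it. Our formulation lets the edge of an agent be random as well.

\subsection{Markov Random Fields}

\begin{definition}[MRF and maximum weighted degree~\cite{CO21}]\label{def:mrf}
Let $H$ be a family of subsets of $[m]$. An MRF is given by real-valued node
potentials $\psi_i$ on $T_i$ and hyperedge potentials $\psi_h$ on
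$\prod_{i\in h}T_i$ for $h\in H$. Its distribution is
\[
D(t)\propto\exp\Big(\sum_i\psi_i(t_i)+\sum_{h\in H}\psi_h(t_h)\Big),
\]
and its \emph{maximum weighted degree} is
$\Delta=\max_i\max_t\big|\sum_{h\ni i}\psi_h(t_h)\big|$.
\end{definition}

We will need only the following property of $D$.

\begin{definition}[Bounded dependence]\label{def:bounded}
Let $\Gamma\ge1$. The distribution $D$ is \emph{$\Gamma$-bounded} if there are
numbers $\ell_f\ge0$ such that, for every $i$, every $f\in T_i$ and every history
of positive probability,
\[
\ell_f\le\Pr[t_i=f\mid t_1,\dots,t_{i-1}]\le\Gamma\ell_f .
\]
\end{definition}

\section{Markov Random Fields and Matroids: Basic Tools}\label{sec:tools}

We begin with the comparison lemma of Cai and Oikonomou, in the form that we use.

\begin{lemma}[{\cite[Lemma 1]{CO21}}]\label{lem:mrf}
An MRF with maximum weighted degree $\Delta$ is $e^{4\Delta}$-bounded.
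\end{lemma}

\begin{proof}
Let $\nu_i$ be the distribution on $T_i$ proportional to $e^{\psi_i}$. Given the
other types, the law of $t_i$ is obtained from $\nu_i$ by multiplying with
factors in $[e^{-\Delta},e^{\Delta}]$ and normalizing. It therefore lies between
$e^{-2\Delta}\nu_i$ and $e^{2\Delta}\nu_i$. Average over $t_{i+1},\dots,t_m$, and
take $\ell_f=e^{-2\Delta}\nu_i(f)$.
\end{proof}

The next two lemmas turn upper bounds on conditional probabilities into
containment in an independent random set.

\begin{lemma}\label{lem:domination}
Let $C\subseteq[n]$ be a random set with $\Pr[f\in C\mid C_{<f}]\le y_f$ for all
$f$. Then $C$ and $R(y)$ can be coupled so that $C\subseteq R(y)$.
\end{lemma}

\begin{proof}
Take independent uniform variables $u_f\in(0,1)$. For $f=1,\dots,n$, put $f$ in
$C$ if $u_f\le\Pr[f\in C\mid C_{<f}]$, and put it in $R(y)$ if $u_f\le y_f$.
\end{proof}

\begin{lemma}\label{lem:flags}
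Suppose that each agent $i$ flags at most one element of $T_i$. Suppose also
that, given the flags of the earlier agents, agent $i$ flags each $f\in T_i$ with
probability at most $y_f/2$, and flags nothing with probability at least $1/2$.
Number the elements agent by agent. Then the set $C$ of flagged elements
satisfies $\Pr[f\in C\mid C_{<f}]\le y_f$.
\end{lemma}

\begin{proof}
Let $f\in T_i$, and condition on the flags of the earlier agents. If an earlier
element of $T_i$ is flagged, then $f$ is not. The event that none is flagged has
probability at least $1/2$, so conditioning on it at most doubles the probability
that $f$ is flagged.
\end{proof}

Finally, we record a counting fact that will be used three times.

\begin{lemma}\label{lem:counting}
Let $X,Y,U$ be subsets of a matroid on $[n]$. At most $|U|$ elements $e\in X$
satisfy
\[
e\in\spn(X_{<e}\cup Y\cup U)\setminus\spn(X_{<e}\cup Y).
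\]
\end{lemma}

\begin{proof}
The quantity $r(X_{\le s}\cup Y\cup U)-r(X_{\le s}\cup Y)$ lies in $[0,|U|]$, and
it is nonincreasing in $s$ by submodularity. It drops by one at each such $e$.
\end{proof}

\section{Prophet Inequalities for Matroids and Matchoids under an MRF}
\label{sec:upper}

Throughout this section, $D$ is $\Gamma$-bounded and the constraint is a
$k$-matchoid. We split the reward of the prophet into two terms and give an
online algorithm for each.

\subsection{Benchmark of the Prophet}

Let $B^*\subseteq\{t_1,\dots,t_m\}$ be any feasible set chosen as a function of
the types. Choosing an optimal set gives $\E[w(B^*)]=\opt$, but we never use
optimality. Let $x^*_f=\Pr[f\in B^*]$. Call $f$ \emph{sparse} if
$x^*_f\le\ell_f$, and \emph{dense} otherwise. Then
\begin{equation}\label{eq:benchmark}
\E[w(B^*)]
=\underbrace{\sum_{f\text{ sparse}}w_fx^*_f}_{\sparse}
+\underbrace{\sum_{f\text{ dense}}w_fx^*_f}_{\dense}.
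\end{equation}
Whatever the history, a sparse element appears at least as often as the
benchmark needs it. This reduces the first term to the independent setting. The
proof is in Appendix~\ref{app:sparse}.

\begin{lemma}\label{lem:sparse}
There is an online algorithm with expected reward at least $\sparse/(8k)$.
\end{lemma}

\subsection{A Maximal Inequality for Matroids}

We now state the main tool. In the application, $C$ is the set of elements on
offer, $B$ is the benchmark set, $A$ is the set accepted by the algorithm, and $S$
is the part of $B$ that could still be added at the end.

\begin{theorem}\label{thm:maximal}
Let $M$ be a matroid on $[n]$, let $\F_0\subseteq\dots\subseteq\F_n$ be a
filtration of a finite probability space, and let $\Lambda\ge1$ be an integer.
Let $A,B,C,S$ be random subsets of $[n]$, and put $x_f=\Pr[f\in B]$. Assume that
\begin{enumerate}
\item[(i)] the events $\{e\in A\}$ and $\{e\in C\}$ are $\F_e$-measurable for
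  every $e$;
\item[(ii)] $B\subseteq C$, and $\Pr[f\in C\mid\F_{f-1}]\le\Lambda x_f$ for every
  $f$;
\item[(iii)] $S$ is disjoint from $A$, and $S\cup A$ is independent in $M$.
\end{enumerate}
Define $q_e=\Pr[e\in\spn(A_{<e}\cup B)\mid\F_e]$. Then
\[
\E\Big[\sum_{e\in S}q_e\Big]\le3(1+\ln\Lambda)\,\E|B|.
\]
\end{theorem}

The set $S$ may depend on the whole outcome, including the future. If it were
adapted to the filtration, the tower property and Lemma~\ref{lem:counting} would
give the bound $\E|B|$. The theorem says that hindsight gains only a factor
$O(1+\ln\Lambda)$. We prove it through two lemmas, both under its assumptions.
The first handles the large values of $q_e$.

\begin{lemma}\label{lem:large}
For every $\theta>0$, we have $\E|\{e\in S:q_e>\theta\}|\le\E|B|/\theta$.
\end{lemma}

\begin{proof}
Build a set $G$ by scanning $e=1,\dots,n$ and adding $e$ if $q_e>\theta$ and
$e\notin\spn(A_{<e}\cup G_{<e})$. Every $e$ with $q_e>\theta$ lies in
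$\spn(A\cup G)$. By (iii),
\[
|A|+|\{e\in S:q_e>\theta\}|\le r(A\cup G)\le|A|+|G|,
\]
so it suffices to bound $\E|G|$. The event $\{e\in G\}$ is $\F_e$-measurable.
Hence
\[
\theta\,\E|G|\le\E\Big[\sum_{e\in G}q_e\Big]
=\E\big|\{e\in G:e\in\spn(A_{<e}\cup B)\}\big|\le\E|B|.
\]
The last step is Lemma~\ref{lem:counting} with $X=A\cup G$, $Y=\emptyset$ and
$U=B$.
\end{proof}

Integrating this bound over all $\theta\in(0,1]$ would give a divergent integral.
The second lemma disposes of the whole range below $\Lambda^{-2}$ at once.

\begin{lemma}\label{lem:small}
We have
$\E\big[\sum_{e\in S}\min\{q_e,\Lambda^{-2}\}\big]\le(3+\ln\Lambda)\,\E|B|$.
\end{lemma}

\begin{proof}
Write $\mu=\E|B|=\sum_fx_f$.

\medskip\noindent\emph{Step 1: auxiliary samples.}
Let $R,R_1,\dots,R_{\Lambda-1}$ be independent copies of $R(\Lambda x)$, which
are also independent of the original probability space. Put
\[
X=S\cup A,\qquad Y=C\cup R_1\cup\dots\cup R_{\Lambda-1}.
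\]
By (ii), $\E|C|\le\Lambda\mu$, and so $\E|Y|\le\Lambda^2\mu$. For an element $f$
and a set $U$, define the \emph{level}
\[
\lambda_f(U)=\min\big\{s\in\{0,\dots,n\}:f\in\spn(X_{\le s}\cup C\cup U)\big\},
\]
with $\min\emptyset=\infty$. Enlarging $U$ can only lower the level. Define the
set of \emph{exceptional} elements
\[
Q=\{f\in R:\lambda_f(R\setminus\{f\})<\lambda_f(Y)\}.
\]
Given the original outcome, the $\Lambda$ levels $\lambda_f(R\setminus\{f\})$,
$\lambda_f(R_1\setminus\{f\})$, \dots, $\lambda_f(R_{\Lambda-1}\setminus\{f\})$
are independent and identically distributed, and they are independent of the
event $\{f\in R\}$. If $f\in Q$, then $f\in R$ and the first of these levels is
strictly smaller than all the others. By symmetry,
$\Pr[f\in Q]\le\Lambda x_f/\Lambda$. Thus $\E|Q|\le\mu$.

\medskip\noindent\emph{Step 2: two ways of being spanned.}
Fix the original outcome $\omega$ and the set $Y$. Let $e\in S$ satisfy
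$e\notin\spn(X_{<e}\cup Y)$. Draw $(B',C')$ from the conditional law of $(B,C)$
given the atom of $\F_e$ that contains $\omega$. The set $A_{<e}$ is constant on
this atom, so $q_e$ is the probability that $e\in\spn(A_{<e}\cup B')$. By (i),
$C'_{\le e}=C_{\le e}$. By (i), (ii) and Lemma~\ref{lem:domination}, we can couple
$(B',C')$ with $R$ so that $C'_{>e}\subseteq R$. Under this coupling,
\[
B'\setminus C\subseteq R_{>e}.
\]
We claim that if $e\in\spn(A_{<e}\cup B')$, then at least one of the following
holds:
\begin{enumerate}
\item[(a)] some $f\in B'$ with $f>e$ has $\lambda_f(Y)=e$;
\item[(b)] $e\in\spn(X_{<e}\cup Y\cup Q)$.
\end{enumerate}
To see this, take an inclusion-minimal set $U\subseteq B'\setminus C$ with
$e\in\spn(X_{<e}\cup C\cup U)$. For each $f\in U$, minimality and the exchange
property of the span give
\[
f\in\spn\big(X_{<e}\cup\{e\}\cup C\cup(U\setminus\{f\})\big).
\]
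Since $e\in X$ and $U\subseteq R$, this shows that
$\lambda_f(R\setminus\{f\})\le e$. Suppose that (a) fails. Then each $f\in U$
either has $\lambda_f(Y)>e$, in which case $f\in Q$, or has $\lambda_f(Y)<e$, in
which case $f\in\spn(X_{<e}\cup Y)$. Hence $U\subseteq\spn(X_{<e}\cup Y\cup Q)$.
As $C\subseteq Y$, statement (b) follows.

\medskip\noindent\emph{Step 3: summing over $e$.}
Keep $\omega$ and $Y$ fixed. By Step 2 and a union bound, every $e\in S$
satisfies
\begin{align*}
\min\{q_e,\Lambda^{-2}\}\le{}&
\Lambda^{-2}\,\ind[e\in\spn(X_{<e}\cup Y)]\\
&+\Pr_R\big[e\in\spn(X_{<e}\cup Y\cup Q)\setminus\spn(X_{<e}\cup Y)\big]\\
&+\sum_{f>e:\ \lambda_f(Y)=e}\Pr[f\in B\mid\F_e].
\end{align*}
We sum each of the three terms over $e\in S$. Since $X$ is independent,
Lemma~\ref{lem:counting} bounds the first sum by $\Lambda^{-2}|Y|$. The coupling
in Step 2 depends on $e$, but the law of $R$ does not, so the same lemma bounds
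the second sum by $\E_R|Q|$. In the third sum, each $f$ appears for at most one
$e$, namely $e=\lambda_f(Y)$. Taking expectations and using Step 1, we get
\begin{equation}\label{eq:three-terms}
\E\Big[\sum_{e\in S}\min\{q_e,\Lambda^{-2}\}\Big]
\le2\mu+\sum_f\E\Big[\max_{0\le s<f}\Pr[f\in B\mid\F_s]\Big].
\end{equation}
For fixed $f$, the sequence $\Pr[f\in B\mid\F_s]$, $0\le s<f$, is a nonnegative
martingale with mean $x_f$. By (ii) it never exceeds $\Lambda x_f$. By Doob's
inequality, its maximum is at least $u$ with probability at most $x_f/u$. Its
expected maximum is therefore at most
\[
x_f+\int_{x_f}^{\Lambda x_f}\frac{x_f}{u}\,du=(1+\ln\Lambda)x_f .
\]
Substituting into~\eqref{eq:three-terms} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Write
$q_e=\min\{q_e,\Lambda^{-2}\}+\int_{\Lambda^{-2}}^1\ind[q_e>\theta]\,d\theta$.
Summed over $e\in S$, the first term has expectation at most
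$(3+\ln\Lambda)\E|B|$ by Lemma~\ref{lem:small}. The second has expectation at
most $2\ln\Lambda\cdot\E|B|$ by Lemma~\ref{lem:large}.
\end{proof}

\subsection{Bounding \dense\ using the Maximal Inequality}

We first analyze an abstract selection problem, in which elements of known weight
are either on offer or not.

\begin{lemma}\label{lem:selection}
Consider a $k$-matchoid on $[n]$ with weights $w\ge0$, and an integer
$\Lambda\ge1$. Let $B\subseteq C\subseteq[n]$ be random sets such that $B$ is
feasible and
\[
\Pr[f\in C\mid C_{<f}]\le\Lambda\Pr[f\in B]\qquad\text{for all }f.
\]
There is a rule that learns at step $e$ whether $e\in C$, decides at once whether
to accept $e$, and outputs a feasible set $A\subseteq C$ with
\[
\E[w(A)]\ge\frac{\E[w(B)]}{12k(1+\ln\Lambda)}.
\]
\end{lemma}

\begin{proof}
Let $\F_e$ be generated by $C_{\le e}$. Put $K=3(1+\ln\Lambda)$ and
$\alpha=1/(2kK)$. Extend each $M_j$ to $[n]$ by making the elements outside $N_j$
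coloops, so that a set is feasible exactly when it is independent in every $M_j$.
Write $r_j$ and $\spn_j$ for the rank and span in $M_j$.

For a feasible set $X$, let $\rho_j(X)$ be the largest weight of a set
$I\subseteq(B\cap N_j)\setminus X$ such that $I\cup X$ is independent in $M_j$.
This is a random variable, and $\rho_j(\emptyset)=w(B\cap N_j)$. Let
$B_{j,\tau}=\{f\in B\cap N_j:w_f>\tau\}$. The greedy algorithm in the contraction
$M_j/X$ gives
\[
\rho_j(X)=\int_0^\infty\big(r_j(X\cup B_{j,\tau})-r_j(X)\big)\,d\tau .
\]
Consequently, if $e\notin X$ and $X\cup\{e\}$ is feasible, then
\begin{equation}\label{eq:loss}
\rho_j(X)-\rho_j(X\cup\{e\})
=\int_0^\infty\ind[e\in\spn_j(X\cup B_{j,\tau})]\,d\tau .
\end{equation}

\medskip\noindent\emph{The rule.}
At step $e$, reject if $e\notin C$ or if $A_{<e}\cup\{e\}$ is infeasible.
Otherwise, accept exactly when $w_e\ge\pi_e$, where
\[
\pi_e=\alpha\sum_j\E\big[\rho_j(A_{<e})-\rho_j(A_{<e}\cup\{e\})\bigm|\F_e\big].
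\]

\medskip\noindent\emph{The accepted elements.}
Let $L=\sum_j\E[\rho_j(\emptyset)-\rho_j(A)]$. The event $\{e\in A\}$ is
$\F_e$-measurable, so the tower property and a telescoping sum give
\begin{equation}\label{eq:accepted}
\E[w(A)]\ge\E\Big[\sum_{e\in A}\pi_e\Big]=\alpha L .
\end{equation}

\medskip\noindent\emph{The rejected elements.}
Let $I_j$ be a set that attains $\rho_j(A)$. Let $S$ consist of those $e\in B$
that belong to $I_j$ for every $j$ with $e\in N_j$. Then $S$ is disjoint from $A$,
and $S\cup A$ is feasible. Every element of $B\setminus S$ lies in
$(B\cap N_j)\setminus I_j$ for some $j$, so
\[
\E[w(S)]\ge\E[w(B)]-L .
\]
Each $e\in S$ was on offer and could have been added, yet it was rejected. Hence
$w_e<\pi_e$, and by~\eqref{eq:loss},
\[
\E[w(S)]\le\alpha\sum_j\int_0^\infty
\E\Big[\sum_{e\in S}\Pr[e\in\spn_j(A_{<e}\cup B_{j,\tau})\mid\F_e]\Big]\,d\tau .
\]
For each $j$ and $\tau$, apply Theorem~\ref{thm:maximal} to $M_j$ and the sets
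$A$, $B_{j,\tau}$, $\{f\in C\cap N_j:w_f>\tau\}$ and $S$. It bounds the integrand
by $K\,\E|B_{j,\tau}|$. Since each element lies in at most $k$ sets $N_j$,
\[
\E[w(S)]\le\alpha K\sum_j\E[w(B\cap N_j)]\le\alpha Kk\,\E[w(B)]
=\tfrac12\E[w(B)].
\]
Thus $L\ge\frac12\E[w(B)]$, and~\eqref{eq:accepted} gives the claim.
\end{proof}

\begin{lemma}\label{lem:dense}
There is an online algorithm with expected reward at least
$\dense\big/\big(24k(1+\ln\lceil2\Gamma\rceil)\big)$.
\end{lemma}

\begin{proof}
For each agent $i$, toss an independent fair coin, and flag $t_i$ if it is dense
and the coin shows heads. Let $C$ be the set of flagged elements and let
$B=B^*\cap C$. Then $\Pr[f\in B]=x^*_f/2$ for dense $f$, and
$\E[w(B)]=\dense/2$.

Given the earlier flags, agent $i$ flags a dense element $f\in T_i$ with
probability at most $\Gamma\ell_f/2\le\Gamma x^*_f/2$, and flags nothing with
probability at least $1/2$. Number the dense elements agent by agent. By
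Lemma~\ref{lem:flags},
\[
\Pr[f\in C\mid C_{<f}]\le\Gamma x^*_f=2\Gamma\Pr[f\in B].
\]
Apply Lemma~\ref{lem:selection} to the matchoid restricted to the dense elements,
with $\Lambda=\lceil2\Gamma\rceil$. When agent $i$ arrives, we learn
$C\cap T_i$ and can run all the steps that belong to $T_i$. The rule is therefore
an online algorithm for the original problem.
\end{proof}

Putting the two terms together gives Results I and II.

\begin{theorem}\label{thm:main}
Let the constraint be a $k$-matchoid and let $D$ be $\Gamma$-bounded. For every
feasible benchmark $B^*$, there is an online algorithm with expected reward at
least
\[
\frac{\E[w(B^*)]}{k(24\ln\Gamma+59)}.
\]
In particular, if $D$ is an MRF with maximum weighted degree $\Delta$, there is a
$k(96\Delta+59)$-competitive algorithm.
\end{theorem}

\begin{proof}
Run whichever of the algorithms in Lemmas~\ref{lem:sparse} and~\ref{lem:dense}
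has the larger expected reward, and call this reward $V$.
By~\eqref{eq:benchmark} and $\lceil2\Gamma\rceil\le3\Gamma$,
\[
\E[w(B^*)]\le\big(8k+24k(1+\ln3+\ln\Gamma)\big)V\le k(24\ln\Gamma+59)V .
\]
For an MRF, take $\Gamma=e^{4\Delta}$ by Lemma~\ref{lem:mrf}, and let $B^*$ be
optimal.
\end{proof}

\section{Connection to Other Dependence Conditions and Contention Resolution}
\label{sec:other}

\paragraph{High Temperature MRFs and Hidden States.}
For an MRF with pairwise potentials, the inverse temperature
$\beta=\max_i\sum_{i'\ne i}\max|\psi_{\{i,i'\}}|$ is at least $\Delta$. Hence
the ratio is at most $155k$ throughout the high temperature regime $\beta<1$.

Theorem~\ref{thm:main} also applies without a graphical model. Suppose that the
types are independent given a hidden state, and that changing the state alters
the probability of each type by a factor of at most $\Gamma$. Every conditional
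probability in Definition~\ref{def:bounded} is then an average over states, so
$D$ is $\Gamma$-bounded. The ratio is $O(k(1+\ln\Gamma))$, however many states
there are.

\paragraph{Contention Resolution.}
The exponential barrier of~\cite{LPS24} concerns schemes that must select each
element with probability proportional to its probability of being \emph{active}.
The loss becomes linear when the comparison is with an offline selection rule.

\begin{corollary}\label{cor:crs}
Let the constraint be a $k$-matchoid, let $D$ be an MRF, and let $B^*$ be any
feasible benchmark. There is an online algorithm that accepts every element $f$
with probability at least $\Pr[f\in B^*]/(k(96\Delta+59))$.
\end{corollary}

\begin{proof}
There are finitely many deterministic online algorithms, so the achievable
vectors $p$ of acceptance probabilities form a polytope. Let
$c=k(96\Delta+59)$. By Theorem~\ref{thm:main}, for every $w\ge0$ some achievable
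$p$ has $\sum_fw_f(p_f-x^*_f/c)\ge0$. By the minimax theorem, a single achievable
$p$ satisfies this for all $w\ge0$.
\end{proof}

\section{Impossibility Results}\label{sec:lower}

In Section~\ref{sec:lb-product} we show that the losses in $k$ and $\Delta$ can
multiply. In Section~\ref{sec:lb-general} we show that general constraints
require an exponential loss. Both constructions are Markov chains, which we
convert into MRFs as follows.

\begin{lemma}\label{lem:markov}
Suppose that $t_1,\dots,t_m$ is a Markov chain with $|T_i|\le Z$ for all $i$.
Suppose that, for every type profile, each feasible set of realized elements has
weight at most $W$, where $W\ge1$. Then there is an MRF with pairwise potentials
and $\Delta\le2\ln(ZmW)$ under which the expected rewards of the prophet and of
every online algorithm change by at most $1$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(mW)$. At each step, including the first, draw the next type
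uniformly with probability $\varepsilon$, and otherwise follow the chain. The
total variation distance to the original distribution is at most $m\varepsilon$,
so expected rewards change by at most $m\varepsilon W=1$. The new chain is an MRF
on a path. Its edge potentials are the logarithms of the transition
probabilities, which lie in $[-\ln(Z/\varepsilon),0]$, and the initial law gives
a node potential. Each vertex meets at most two edges.
\end{proof}

\subsection{The Losses in $k$ and $\Delta$ Can Multiply}\label{sec:lb-product}

The construction repeats a hard instance for online hypergraph matching, of the
kind used in~\cite{TU24}, at geometrically increasing weights.

\begin{theorem}\label{thm:lb-product}
For every $k\ge3$, there is a hypergraph matching instance with edges of size at
most $k$, and an MRF with $\Delta=O(k)$, on which every online algorithm has
ratio $\Omega(k^2)$.
\end{theorem}

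\begin{proof}
Choose a prime $p$ with $(k+1)/4<p\le(k+1)/2$. There are $p$ rounds, each with
$p$ steps, and each step has two agents. Index the agents by
$(a,s,b)\in[p]\times[p]\times\{0,1\}$, in lexicographic order. Round $1$ is
\emph{live}. If round $a$ is live, then round $a+1$ is live with probability
$1/2$, and otherwise no later round is live. Let $J$ be the last live round, and
let $d_{a,s}$ be independent uniform bits.

An agent in a round that is not live has a null type, which is an edge of weight
$0$ on a private vertex. We ignore these edges. In a live round, the type of
agent $(a,s,b)$ records $d_{a,1},\dots,d_{a,s-1}$. It is an edge of weight $2^a$
with the following $2p-1\le k$ vertices:
\begin{itemize}
\item the points of the line $\{(u,au+s):u\in\mathbb{F}_p\}$ in
  $\mathbb{F}_p^2$;
\item the vertices $(a,s,s',b)$ for $s<s'\le p$;
\item the vertices $(a,s',s,d_{a,s'})$ for $1\le s'<s$.
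\end{itemize}
Edges from different rounds intersect, since their lines have different slopes.
The two edges of one step share a line. Within round $a$, the edge of agent
$(a,s,b)$ meets the edges of all later steps if $b=d_{a,s}$, and meets none of
them otherwise.

The prophet can take the edge with $b\ne d_{J,s}$ from every step of round $J$.
Since $\Pr[J=a]\ge2^{-a}$, this gives $\opt\ge p\,\E[2^J]\ge p^2$.

An online algorithm accepts edges from at most one round. When it accepts an edge
at step $s$, the bit $d_{a,s}$ is still hidden, so with probability $1/2$ every
later edge is blocked. Given that it starts accepting in round $a$, it therefore
accepts at most $2$ edges in expectation. Let $z_a$ be the probability that it
starts in round $a$, given $J\ge a$. Its view up to the end of round $a$ has the
same law given $J\ge a$ as given $J=p$, and hence $\sum_az_a\le1$. Its expected
reward is at most $\sum_a2^{-(a-1)}z_a\cdot2\cdot2^a\le4$.

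The types form a Markov chain: each transition copies the recorded bits, appends
a fresh bit, or starts a new round. Apply Lemma~\ref{lem:markov} with $Z=2^p$,
$m=2p^2$ and $W=p2^p$. We obtain an MRF with $\Delta=O(p)$ on which the ratio is
at least $(p^2-1)/5$.
\end{proof}

\subsection{An Exponential Lower Bound for General Constraints}
\label{sec:lb-general}

The next construction is recursive, in the manner of Bartal, Fiat and
Leonardi~\cite{BFL06}.

\begin{theorem}\label{thm:lb-general}
For every integer $h\ge1$, there is a downward-closed constraint on $4^h$
elements of weight $1$, and an MRF with $\Delta\le6h$, on which every online
algorithm has ratio $\Omega((4/3)^h)$.
\end{theorem}

\begin{proof}
The feasible sets will be the sets that contain no conflicting pair. Instance
$\mathcal{I}_0$ has one agent with one type. Instance $\mathcal{I}_h$ presents
three independent copies of $\mathcal{I}_{h-1}$ in succession. The first two have
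element sets $L_0$ and $L_1$. When the third begins, a uniform bit $d$ is drawn
and added to the types of all its agents. The third copy thus has two sets of
elements, $P_0$ and $P_1$, and only $P_d$ is used. Each of the four sets keeps its
own conflicts. In addition, every element of $L_0\cup P_0$ conflicts with every
element of $L_1\cup P_1$.

The prophet uses $L_d$ and $P_d$, and obtains $2^h$ by induction. We claim that
the output $A$ of every randomized online algorithm satisfies
\[
\E|A|\le(3/2)^h\Pr[A\ne\emptyset].
\]
This is clear for $h=0$. For $h\ge1$, let $u$ be the probability that $A$ meets
$L_0\cup L_1$, and let $v$ be the probability that $A$ is nonempty but does not
meet $L_0\cup L_1$. The set $A$ cannot meet both $L_0$ and $L_1$. If it meets
$L_b$, it can use the third copy only when $d=b$. So it meets the third copy with
probability at most $u/2+v$. On each copy the algorithm acts as a randomized
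online algorithm for $\mathcal{I}_{h-1}$, and the induction hypothesis gives
\[
\E|A|\le(3/2)^{h-1}(u+u/2+v)\le(3/2)^h(u+v).
\]

The agents are the leaves of a ternary tree of depth $h$. The type of a leaf lists
the bits of those ancestors at which its path enters the third child. The type of
the next leaf retains some of these bits and adds at most one fresh bit, so the
types form a Markov chain. Apply Lemma~\ref{lem:markov} with $Z=2^h$ and
$m=W=3^h$. We obtain an MRF with $\Delta\le2h\ln18\le6h$ on which the ratio is at
least $(2^h-1)/((3/2)^h+1)$.
\end{proof}

For independent values, every downward-closed constraint on $4^h$ elements has
ratio $O(h^2)$~\cite{Rub16}. The polynomial loss in Theorem~\ref{thm:main} thus
depends on the structure of the constraint, and not only on the existence of a
good prophet inequality for independent values.

\appendix

\section{Missing Proofs from Section~\ref{sec:upper}}\label{app:sparse}

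We use the greedy online contention resolution scheme for matroids. The polytope
of a matroid is the convex hull of the indicator vectors of its independent sets.

\begin{lemma}[Feldman, Svensson and Zenklusen~\cite{FSZ16}]\label{lem:fsz}
Let $M$ be a matroid without loops, let $b\in(0,1)$, and let $z/b$ lie in the
polytope of $M$. There is a nonempty downward-closed family $\G$ of independent
sets with the following property. For each element $f$, with probability at least
$1-b$, every $I\in\G$ with $I\subseteq R(z)$ satisfies $I\cup\{f\}\in\G$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Restrict the matchoid to the sparse elements with $x^*_f>0$. None of them is a
loop. When agent $i$ reveals such an element $f$, flag it with probability
\[
\frac{x^*_f}{4k\Pr[t_i=f\mid t_1,\dots,t_{i-1}]},
\]
using a fresh coin. This is at most $1$ because $x^*_f\le\ell_f$. Given all
earlier types and flags, agent $i$ flags $f$ with probability exactly
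$x^*_f/(4k)$. The flags of different agents are therefore independent. Each agent
flags some element with probability at most $1/4$, since
$\sum_{f\in T_i}x^*_f\le1$. By Lemmas~\ref{lem:flags} and~\ref{lem:domination},
the flagged set can be coupled inside $R(z)$, where $z=x^*/(2k)$.

Since $B^*$ is feasible, the restriction of $x^*$ to $N_j$ lies in the polytope
of $M_j$. Let $\G_j$ be the family given by Lemma~\ref{lem:fsz} for $M_j$, the
restriction of $z$, and $b=1/(2k)$. Starting from $A=\emptyset$, accept a flagged
element $f$ if $(A\cap N_j)\cup\{f\}\in\G_j$ for every $j$ with $f\in N_j$. Then
$A\cap N_j\in\G_j$ at all times, so $A$ is feasible.

Condition on agent $i$ flagging $f$. By independence, the set of earlier flags
has its unconditional law, so it can still be coupled inside $R(z)$. The current
set $A$ is a subset of these flags. By Lemma~\ref{lem:fsz}, each of the at most
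$k$ tests for $f$ fails with probability at most $1/(2k)$. Thus $f$ is accepted
with conditional probability at least $1/2$, and with overall probability at
least $x^*_f/(8k)$. Multiplying by $w_f$ and summing gives the claim.
\end{proof}

\end{document}
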